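\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Every graph contains a linearly sized induced subgraph with prescribed weighted degrees modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime, and prescribe a residue modulo $p$ at each vertex of an $n$-vertex graph with no isolated vertices. We prove that some induced subgraph on $\Omega_p(n)$ vertices can be given nonzero vertex weights so that all its weighted degrees have the prescribed residues. For $p=2$ there are no weights, and this contains the theorem of Ferber and Krivelevich on odd subgraphs. We also show that weights are unnecessary, for every modulus $q$, once $O_q(n)$ random pairs of the graph are flipped. The unweighted problem for arbitrary graphs is left open.
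\end{abstract}

\section{Introduction}

Two linear bounds are known for induced subgraphs whose degrees have a given parity. The first follows from a partition theorem of Gallai (see \cite[Problem 5.17]{Lov}). The second, long a folklore conjecture \cite{Car}, is due to Ferber and Krivelevich \cite{FK}.

\begin{thm}[Gallai; Ferber and Krivelevich]\label{parity}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item Some induced subgraph of $G$ on at least $n/2$ vertices has only even degrees.
\item If $\delta(G)\ge1$, then some induced subgraph of $G$ on at least $n/10000$ vertices has only odd degrees.
\end{enumerate}
\end{thm}

The constant in the second part was recently raised to $1/5$ by Zeng \cite{Zen}. Gutin, Hao and Zhou \cite{GHZ} obtained the constant $2/21$ when a parity is prescribed separately at each vertex.

One would like to know whether the modulus $2$ is special here. Questions about other moduli go back to Caro, Krasikov and Roditty \cite{CKR} and to Scott \cite{Sco}; see also \cite{FHK}. The expected answer is as follows.

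\begin{conj}\label{conje}
For every $q\ge2$ there is $c>0$ such that, for $r\in\{0,1\}$, every $n$-vertex graph with $\delta(G)\ge1$ has an induced subgraph on at least $cn$ vertices with all degrees congruent to $r$ modulo $q$.
\end{conj}

For $q\ge 3$, linear bounds are known for trees \cite{BRSWW}, for bipartite graphs \cite{Sco,Hun} and for the random graph $G(n,1/2)$ \cite{FHK,BPST}. We do not prove Conjecture \ref{conje}. We prove two relaxations of it, both of which apply to every graph and give subgraphs of linear size.

Modulo $2$, choosing a set of vertices is the same as choosing a vector, and so Theorem \ref{parity} is a statement about vectors of large support. Our main result extends this statement to all primes.

\begin{thm}\label{main}
For every prime $p$ there is $c_p>0$ with the following property. Let $G=(V,E)$ be a graph on $n$ vertices with $\delta(G)\ge1$, and let $t:V\to\F_p$ be arbitrary. Then there are a set $S\subseteq V$ with $|S|\ge c_pn$ and weights $x_v\in\{1,\dots,p-1\}$, $v\in S$, such that
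$$
\sum_{u\in N_G(v)\cap S}x_u\equiv t(v)\pmod p\qquad\text{for every }v\in S.
$$
\end{thm}

For $p=2$ this is a new proof of Theorem \ref{parity} and of its version with prescribed parities, apart from the constants. For $p=3$ and $t\equiv0$ it gives disjoint sets $S_1,S_2$ of linear total size such that each vertex of $S_1\cup S_2$ has equally many neighbors modulo $3$ in $S_1$ and in $S_2$. Our $c_p$ is very small, and we have not tried to optimize it.

Both the symmetry and the zero diagonal of the adjacency matrix are needed. For $t\equiv0$, the analogous statement fails for a transitive tournament, where $|S|\le1$, and for the identity matrix, where $S$ must be empty.

Weights can be read as multiplicities, which settles Conjecture \ref{conje} for blow-ups. Call two vertices \emph{twins} if they have the same neighborhood.

\begin{corol}
Let $p$ be a prime and let $r$ be any residue. If $G$ has $n$ vertices, $\delta(G)\ge1$, and every vertex has at least $p-2$ twins other than itself, then $G$ has an induced subgraph on at least $c_pn/(2p)$ vertices with all degrees congruent to $r$ modulo $p$.
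\end{corol}

\begin{proof}
Split the classes of twins into groups whose sizes lie between $p-1$ and $2p-3$. Each group is independent. One representative from each group gives an induced subgraph with at least $n/(2p)$ vertices, none of them isolated. Apply Theorem \ref{main} to it with $t\equiv r$, and take $x_v$ vertices from the group of each $v\in S$.
\end{proof}

Our second result uses no weights and allows any modulus, but it perturbs the graph. We write $G\triangle F$ for the graph whose edge set is the symmetric difference of those of $G$ and $F$.

\begin{thm}\label{smooth}
For every $q\ge2$ there are $C,c>0$ such that the following holds. Let $G$ be any graph on $n$ vertices, let $r$ be any residue, and let $C/n\le\rho\le1/2$. Then with probability $1-o(1)$, uniformly in $G$, the graph $G\triangle G(n,\rho)$ has an induced subgraph on at least $cn$ vertices with all degrees congruent to $r$ modulo $q$.
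\end{thm}

When $G$ is empty and $\rho=1/2$, this is the linear bound of Ferber, Hardiman and Krivelevich \cite{FHK}. In general, it shows that a counterexample to Conjecture \ref{conje} would be destroyed by $O_q(n)$ random changes.

The main step towards Theorem \ref{main} is a dichotomy for symmetric matrices, Lemma \ref{structure}, which we prove by studying the graph of an \emph{inverse} matrix. Operations of this kind have appeared in the parity case: local complementation in P\'osa's proof of Gallai's theorem (see \cite{Lov}), and Schur complements in the work of Ai, Guo, Gutin and Zhou \cite{AGGZ} on odd subgraphs with many edges.

\section{Auxiliary results}

In this section and the next, $p$ is a fixed prime, and all vectors and matrices are over $\F_p$. Let $M$ be a symmetric matrix with rows and columns indexed by $V$. We write $M[U]$ for its principal submatrix on $U$, and regard the empty matrix as nonsingular. The \emph{graph of $M$} joins distinct $u,v$ whenever $M_{uv}\ne0$.

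Call a vector $x$ \emph{balanced} if $Mx$ vanishes on $\supp x$, and put
$$
\kappa(M)=\max\{|\supp x|: x\text{ is balanced}\}.
$$
Clearly $\kappa(M[U])\le\kappa(M)$.

\begin{lemma}\label{space}
Let $E$ be a linear space of balanced vectors. Then $\dim E\le\kappa(M)$, and at most $2\kappa(M)$ coordinates are not identically zero on $E$. In particular, $\dim\ker M[U]\le\kappa(M)$ for all $U\subseteq V$.
\end{lemma}

\begin{proof}
Some $\dim E$ coordinates are linearly independent on $E$, so some vector of $E$ equals $1$ on all of them. A coordinate that is not identically zero on $E$ is nonzero on a random vector of $E$ with probability $1-1/p\ge1/2$.
\end{proof}

Olson \cite{Ols} proved that every sequence of more than $(p-1)d$ vectors in $\F_p^d$ has a nonempty subsequence with sum zero. Removing such subsequences one after another gives the form that we use.

\begin{lemma}\label{olson}
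Every finite sequence of vectors in a $d$-dimensional space over $\F_p$ has a subsequence with sum zero that omits at most $(p-1)d$ terms.
\end{lemma}

Let $N$ be a symmetric matrix, $C$ a set of indices, and $u\notin C$. We say that $u$ is \emph{sensitive} to $C$ (in $N$) if
$$
\rk N[C\cup\{u\}]\ne\rk N[C]+1 .
$$
The next lemma is the reason for passing to the inverse.

\begin{lemma}\label{few}
Let $M$ be symmetric and nonsingular, and let $N=M^{-1}$. For every set $C$, at most $5\kappa(M)$ vertices are sensitive to $C$ in $N$. Moreover, $\dim\ker N[C]\le\kappa(M)$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(M)$. If $Nz$ vanishes on $\supp z$, then $x=Nz$ is balanced for $M$, since $Mx=z$. Thus $\{Nz:z\in\ker N[C]\}$ is a space of balanced vectors, where $z$ is extended by zeros. Lemma \ref{space} gives the last claim. It also shows that the set
$$
P=\{u\notin C: (Nz)_u\ne0\text{ for some }z\in\ker N[C]\}
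$$
has at most $2\kappa$ elements.

Let $Q$ consist of the sensitive vertices outside $P$, and let $u\in Q$. The column $(N_{vu})_{v\in C}$ is orthogonal to $\ker N[C]$, so it lies in the column space of $N[C]$. Hence there is a vector $z^u$ supported in $C\cup\{u\}$, with $z^u_u=1$, such that $Nz^u$ vanishes on $C$. Adding $u$ to $C$ raises the rank by one if $(Nz^u)_u\ne0$, and leaves it unchanged otherwise. As $u$ is sensitive, $(Nz^u)_u=0$.

For $u,v\in Q$ we have
$$
(Nz^u)_v=(z^v)^{T}Nz^u=(Nz^v)_u .
$$
Join $u$ and $v$ when this number is nonzero, and let $U$ be a maximal independent set of the resulting graph on $Q$. For every $z$ in the span of $\{z^u:u\in U\}$, the vector $Nz$ vanishes on $C\cup U\supseteq\supp z$. These vectors $Nz$ therefore form a space of balanced vectors, of dimension $|U|$. By the maximality of $U$, no coordinate in $Q\setminus U$ is identically zero on this space. Lemma \ref{space} yields $|U|\le\kappa$ and $|Q\setminus U|\le2\kappa$, so $|P|+|Q|\le5\kappa$.
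\end{proof}

We now list some local configurations that force sensitivity. Let $R$ be the $p$-color Ramsey number of the complete graph on $p$ vertices, and set
$$
K=p^2R,\qquad L=K^p .
$$

\begin{lemma}\label{local}
Let $N$ be a symmetric matrix with graph $\Gamma$.
\begin{enumerate}
\item Let $I$ be independent in $\Gamma$, with $N_{vv}\ne0$ for all $v\in I$, and let $u\notin I$ have at least $p-1$ neighbors in $I$. Then $u$ is sensitive to a uniformly random subset of $I$ with probability at least $2^{-(p-1)}$.
\item Let $W$ be a set of $K$ neighbors of $u$ such that all principal submatrices of $N[W]$ of order $1$ or $2$ are nonsingular. Then $u$ is sensitive to some $C\subseteq W$ with $|C|\le p-1$.
\item Every induced path of $\Gamma$ on $p+2$ vertices contains a vertex $u$ and a set $C$, with $|C|\le p-1$, such that $u$ is sensitive to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
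1. For $C\subseteq I$, the vertex $u$ is sensitive to $C$ exactly when
\begin{equation}\label{star}
N_{uu}=\sum_{v\in C}N_{uv}^2/N_{vv}.
\end{equation}
By the Cauchy--Davenport theorem, the subset sums of $p-1$ nonzero residues cover $\F_p$. Fix $p-1$ neighbors of $u$ in $I$ and expose $C$ outside them. At least one of the $2^{p-1}$ completions satisfies \eqref{star}.

2. By the pigeonhole principle and Ramsey's theorem, $W$ contains $p$ vertices on which $N_{vv}=a$, $N_{uv}=\beta$ and $N_{vw}=b$ (for $v\ne w$) are constant. Here $a\ne0$, $\beta\ne0$ and $b\ne a$. We let $C$ consist of $k$ of these vertices.

If $b=0$, choose $k\in\{0,\dots,p-1\}$ with $k\beta^2/a=N_{uu}$, so that \eqref{star} holds. If $b\ne0$, choose $k\in\{1,\dots,p-1\}$ with $a+(k-1)b=0$, which is possible since $a\ne b$. The indicator vector $z$ of $C$ then lies in $\ker N[C]$, while $(Nz)_u=k\beta\ne0$. So adding $u$ raises the rank by two.

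3. Let the path be $v_0v_1\dots v_{p+1}$. Let $E$ be the space of vectors $z$ supported on the path for which $Nz$ vanishes at $v_1,\dots,v_p$. These conditions form a three-term recurrence with nonzero outer coefficients. Thus $\dim E=2$, and any two consecutive coordinates are linearly independent on $E$.

The $p+2$ coordinates are nonzero linear functionals on $E$, and up to scalars there are only $p+1$ such functionals. Hence some nonzero $z\in E$ vanishes at $v_i$ and $v_j$, where $j\ge i+2$. Its restriction to $\{v_{i+1},\dots,v_{j-1}\}$ is a nonzero kernel vector of the corresponding principal submatrix, which has order at most $p$. Take a minimal subset of these vertices with a singular principal submatrix, and write it as $C\cup\{u\}$. Then $\rk N[C]=|C|\ge\rk N[C\cup\{u\}]$.
\end{proof}

The following lemma is the heart of the argument. It says that a symmetric matrix with no large balanced vector is close in rank to a scalar matrix on a constant fraction of its indices.

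\begin{lemma}\label{structure}
There is $D=D(p)\ge1$ with the following property. For every symmetric matrix $M$ indexed by a set $V$ of size $n$, there are $Y\subseteq V$ and $a\in\F_p$ such that
$$
|Y|\ge\frac{n-\kappa(M)}{pL}\qquad\text{and}\qquad\rk\big(M[Y]-a\,\mathrm{Id}\big)\le D\kappa(M).
$$
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(M)$. Since $M$ is symmetric, it has a nonsingular principal submatrix $M[T]$ with $|T|=\rk M$. By Lemma \ref{space}, $|T|\ge n-\kappa$. Let $N=M[T]^{-1}$ and let $\Gamma$ be its graph. By Lemma \ref{few}, at most $5\kappa$ vertices are sensitive to any one set. We will show that after the removal of $O_p(\kappa)$ vertices, all components of $\Gamma$ have at most $L$ vertices.

The vertices of $T_0=\{u\in T:N_{uu}=0\}$ are sensitive to the empty set, so $|T_0|\le5\kappa$. Call an edge $uv$ of $\Gamma-T_0$ \emph{singular} if $N[\{u,v\}]$ is singular; in that case $u$ is sensitive to $\{v\}$. Give weight $K$ to the singular edges and weight $1$ to the other edges. In the spirit of Lov\'asz \cite{Lov66}, choose $J\subseteq T\setminus T_0$ to maximize
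$$
\left(K-\tfrac12\right)|J|-(\text{total weight of the edges inside }J).
$$
Deleting or adding one vertex does not increase this quantity, and therefore:
\begin{itemize}
\item[(i)] $\Gamma[J]$ has maximum degree at most $K-1$ and no singular edges;
\item[(ii)] every vertex of $T\setminus(T_0\cup J)$ sends a singular edge to $J$, or has at least $K$ neighbors in $J$.
\end{itemize}

Call $u\in T$ \emph{heavy} if it has at least $pK$ neighbors in $J$. By (i), heavy vertices lie outside $J$, and $J$ splits into $K$ independent sets. Every heavy vertex has at least $p$ neighbors in one of them. Apply Lemma \ref{local}(1) to each of these sets, and compare the expected number of sensitive vertices with $5\kappa$. It follows that there are at most $5K2^{p-1}\kappa$ heavy vertices.

Call $u\in T$ \emph{active} if it is not heavy and is sensitive to some $C\subseteq J\setminus\{u\}$ with $|C|\le p-1$. For such $u$ and $C$, let $B$ be the set of vertices of $J$ that lie in $C\cup\{u\}$ or have a neighbor in it. Then $|B|\le2pK$. So a uniformly random $C^*\subseteq J$ satisfies $C^*\cap B=C$ with probability at least $2^{-2pK}$. In this event $u\notin C^*$, and $\Gamma$ has no edges between $C\cup\{u\}$ and $C^*\setminus C$. Rank is additive over diagonal blocks, so $u$ is sensitive to $C^*$. Hence there are at most $5\cdot2^{2pK}\kappa$ active vertices.

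By (i), (ii) and Lemma \ref{local}(2), every vertex of $T\setminus(T_0\cup J)$ is heavy or active. Thus $|T\setminus J|=O_p(\kappa)$.

Next consider the components of $\Gamma[J]$. By (i), a ball of radius $s$ in $\Gamma[J]$ has at most $K^s$ vertices. If the component of $v$ has more than $L=K^p$ vertices, then some vertex is at distance exactly $p+1$ from $v$, and a shortest path to it is induced. By Lemma \ref{local}(3), $v$ is within distance $p+1$ of an active vertex of $J$. So only $O_p(\kappa)$ vertices lie in components with more than $L$ vertices. Also, at most $\dim\ker N[J]\le\kappa$ components have a singular principal submatrix.

Let $J'$ be the union of the components that have at most $L$ vertices and a nonsingular principal submatrix. We have shown that $|T\setminus J'|=O_p(\kappa)$. Let $N_0$ be the direct sum of $N[J']$ and the identity matrix on $T\setminus J'$. Then $N_0$ is nonsingular, and $\rk(N_0-N)\le2|T\setminus J'|$. The identity
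$$
M[T]-N_0^{-1}=M[T]\,(N_0-N)\,N_0^{-1}
$$
shows that $M[T]-N_0^{-1}$ has rank $O_p(\kappa)$.

Finally, $N_0^{-1}$ is block diagonal, with blocks of order at most $L$. Choose one index from each block, and let $Y$ consist of the chosen indices with the most common diagonal entry $a$. Then $|Y|\ge|T|/(pL)$, and the principal submatrix of $N_0^{-1}$ on $Y$ is $a\,\mathrm{Id}$.
\end{proof}

For adjacency matrices, the scalar structure itself produces a large balanced vector. This gives the case $t\equiv0$ of Theorem \ref{main}, with no assumption on the minimum degree.

\begin{lemma}\label{zero}
There is $c_0=c_0(p)>0$ such that every symmetric $n\times n$ matrix $A$ with zero diagonal satisfies $\kappa(A)\ge c_0n$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(A)$. Take $Y$ and $a$ from Lemma \ref{structure}, and put $B=A[Y]-a\,\mathrm{Id}$, so that $\rk B\le D\kappa$. If $a=0$, then Lemma \ref{space} gives $|Y|\le(D+1)\kappa$.

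Suppose that $a\ne0$, and let $I$ be a maximal independent set in the graph of $A[Y]$. As the diagonal is zero, all vectors supported in $I$ are balanced, and so $|I|\le\kappa$. Every vertex of $Y\setminus I$ has a neighbor in $I$. A random choice therefore gives a vector $w$ supported in $I$ such that $f=A[Y]w$ is nonzero on a set $Z\subseteq Y\setminus I$ of size at least $(|Y|-\kappa)/2$. Note that $f$ vanishes on $I$.

Let $e_v$ denote the standard basis vectors. Apply Lemma \ref{olson} to the vectors $f_vBe_v$, $v\in Z$, which lie in the column space of $B$. We obtain $S\subseteq Z$ with $|S|\ge|Z|-(p-1)D\kappa$ such that
$$
y=-a^{-1}\sum_{v\in S}f_ve_v
$$
satisfies $By=0$. Then $A[Y](w+y)=f+ay$ vanishes on $I\cup S$. So $w+y$ is balanced, and
$$
\kappa\ge|S|\ge\frac{|Y|-\kappa}{2}-(p-1)D\kappa .
$$

In both cases $|Y|\le(2pD+3)\kappa$. Since $|Y|\ge(n-\kappa)/(pL)$, the lemma follows.
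\end{proof}

Our last lemma solves the equations on a large set, with no control over the support of the solution.

\begin{lemma}\label{feasible}
Let $A$ be a symmetric matrix with no zero row, indexed by a set $V$ of size $n$, and let $t\in\F_p^V$. Then there are a set $Z\subseteq V$ with $|Z|\ge n/p$ and a vector $x$ supported in $Z$ such that $Ax=t$ on $Z$.
\end{lemma}

\begin{proof}
Choose $w\in\F_p^V$ so that $Z=\{v:(Aw)_v=t_v\}$ is as large as possible. A random $w$ shows that $|Z|\ge n/p$.

Suppose that $Ay$ vanishes on $Z$, and that $(Ay)_v\ne0$ for some $v$. For a suitable $\lambda$, the vector $w+\lambda y$ satisfies the equations at $v$ and on all of $Z$, which contradicts the choice of $w$. Hence the rows indexed by $Z$ span the row space of $A$. By symmetry, the columns indexed by $Z$ span the column space. Thus $Aw=Ax$ for some $x$ supported in $Z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

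We begin with the solution given by Lemma \ref{feasible}. If its support is small, we try to enlarge it by adding a balanced vector of a Schur complement. If this fails, Lemma \ref{structure} provides a large set on which the equations can be solved directly.

Let $A$ be the adjacency matrix of $G$ over $\F_p$. We need a vector $x$ with large support such that $Ax=t$ on $\supp x$. Set
$$
\gamma=\frac{1}{2p^2L},\qquad \eta=\frac{\gamma}{8p(D+1)},\qquad c_p=\min\left\{\eta,\frac{c_0\gamma}{2}\right\}.
$$
Since $\delta(G)\ge1$, Lemma \ref{feasible} gives a set $Z$ with $|Z|\ge n/p$ and a vector $x^0$ supported in $Z$, with $Ax^0=t$ on $Z$. Let $X=\supp x^0$. If $|X|\ge\eta n$ we are done, so assume that $|X|<\eta n$.

For $U\subseteq Z$ with $A[U]$ nonsingular, put $U'=Z\setminus U$ and consider the Schur complement
$$
M_U=A[U']-A[U',U]\,A[U]^{-1}A[U,U'] .
$$
Recall that for $W\subseteq U'$, the matrix $A[U\cup W]$ is nonsingular if and only if $M_U[W]$ is.

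Start with $U=\emptyset$. As long as some $v\in X\setminus U$ has a nonzero row in $M_U$, enlarge $U$ as follows. If $(M_U)_{vv}\ne0$, add $v$. Otherwise add $v$ together with a vertex $w$ such that $(M_U)_{vw}\ne0$. In either case $A[U]$ stays nonsingular. Every step adds a vertex of $X$, so the process stops with $|U|\le2\eta n$. Write $M=M_U$ for the final matrix. Its rows indexed by $X\setminus U$ are zero.

Suppose first that $\kappa(M)\ge2\eta n$, and let $y'$ be a balanced vector of $M$ with $|\supp y'|\ge2\eta n$. Extend it to a vector $y$ supported in $Z$ by giving it the values $-A[U]^{-1}A[U,U']y'$ on $U$. Then $Ay$ vanishes on $U$ and equals $My'$ on $U'$. Consequently $Ay$ vanishes on $U\cup X\cup\supp y'$. This set lies in $Z$ and contains the support of $x=x^0+y$. Therefore $Ax=t$ on $\supp x$, and
$$
|\supp x|\ge|\supp y'|-|X|\ge\eta n .
$$

Now suppose that $\kappa(M)<2\eta n$. By Lemma \ref{structure} there are $Y\subseteq U'$ and $a\in\F_p$ with
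$$
|Y|\ge\frac{n/p-4\eta n}{pL}\ge\gamma n\qquad\text{and}\qquad\rk\big(M[Y]-a\,\mathrm{Id}\big)\le2D\eta n .
$$
Here $a\ne0$, since otherwise Lemma \ref{space} would give $\kappa(M)\ge\gamma n-2D\eta n>2\eta n$. The matrices $A[Y]$ and $M[Y]$ differ by a matrix of rank at most $|U|$. Hence $B=A[Y]-a\,\mathrm{Id}$ satisfies
$$
\rk B\le2(D+1)\eta n=\frac{\gamma n}{4p}.
$$

Let $Y_0=\{v\in Y:t(v)=0\}$. If $|Y_0|\ge\gamma n/2$, then Lemma \ref{zero}, applied to $A[Y_0]$, gives a solution with support of size at least $c_0\gamma n/2$.

Otherwise $|Y\setminus Y_0|\ge\gamma n/2$. Apply Lemma \ref{olson} to the vectors $t(v)Be_v$, $v\in Y\setminus Y_0$. We obtain a set $S\subseteq Y\setminus Y_0$ with $|S|\ge\gamma n/4\ge\eta n$ such that
$$
x=a^{-1}\sum_{v\in S}t(v)e_v
$$
satisfies $Bx=0$. Then $\supp x=S$ and $A[Y]x=ax$, which equals $t$ on $S$.

In every case we have found a solution whose support has size at least $c_pn$.\hfill$\Box$

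\section{Proof of Theorem \ref{smooth}}

The idea is to use shattering to replace the random choice of the flipped pairs by a choice of our own. We rely on three known results.
\begin{itemize}
\item (Pajor \cite{Paj}) Every family $\mathcal B$ of subsets of a finite set shatters at least $|\mathcal B|$ sets. Here $F$ is \emph{shattered} if every subset of $F$ has the form $F\cap B$ with $B\in\mathcal B$.
\item (Mader \cite{Mad}) Every graph of average degree at least $4k$ has a $(k+1)$-connected subgraph.
\item (Thomassen \cite{Tho}, based on \cite{LTWZ}) Let a bipartite graph with parts $S_1,S_2$ be $3q$-edge-connected, and let $g:S_1\cup S_2\to\mathbb Z$ satisfy $\sum_{S_1}g\equiv\sum_{S_2}g\pmod q$. Then it has a spanning subgraph in which every vertex $v$ has degree congruent to $g(v)$ modulo $q$.
\end{itemize}

Choose $C$ large in terms of $q$, and then $c$ small in terms of $C$. The graph $G(n,\rho)$ is distributed as the symmetric difference of independent copies of $G(n,C/n)$ and $G(n,\rho')$, for a suitable $\rho'\in[0,1/2]$. Absorbing the latter into $G$, we may assume that $\rho=C/n$.

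Sample $H\sim G(n,2C/n)$, and let $F$ be a uniformly random subset of its edges, so that $F\sim G(n,C/n)$. Let $\mathcal B_H$ be the family of all $B\subseteq E(H)$ for which $G\triangle B$ has no induced subgraph of the required kind. By Pajor's lemma, applied for each $H$,
\begin{equation}\label{shatter}
\Pr[F\in\mathcal B_H]\le\Pr[\mathcal B_H\text{ shatters }F].
\end{equation}

Call a vertex set $S$ \emph{flexible} if, for every $g:S\to\mathbb Z$ with even sum, $F[S]$ has a spanning subgraph whose degrees are congruent to $g$ modulo $q$. We claim that with probability $1-o(1)$ there is a flexible set $S$ of even size, with $|S|\ge cn$ and $H[S]=F[S]$.

To see this, first expose $H\setminus F$, which is distributed as $G(n,C/n)$. With high probability it has an independent set of size at least $n\ln C/(2C)$; see \cite{Fri}. Inside this set take disjoint sets $I_1,I_2$, each of size $\lfloor n\ln C/(4C)\rfloor$. Every pair in $I_1\cup I_2$ now belongs to $F$ independently, with probability at least $C/n$.

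Next expose the edges of $F$ between $I_1$ and $I_2$. With high probability this bipartite graph has average degree at least $(\ln C)/5\ge12q$. By Mader's theorem it has a $(3q+1)$-connected subgraph. Deleting one vertex if necessary, we get a $3q$-connected subgraph on a set $S$ of even size. This subgraph has at least $3|S|$ edges. A standard union bound shows that, for small $c$, with high probability every set of $s$ vertices with $1\le s\le cn$ spans fewer than $3s$ edges of $H$. Hence $|S|\ge cn$.

Put $S_i=S\cap I_i$, and assume by symmetry that $|S_1|\ge cn/2$. The pairs inside $S_1$ have not been exposed yet, so with high probability at least $q$ of them belong to $F$. Given $g$ with even sum, the number $\sum_{S_1}g-\sum_{S_2}g$ is even, and so it is congruent to $2j$ modulo $q$ for some $0\le j<q$. Use $j$ edges inside $S_1$. The remaining demands on the two sides have congruent sums, and Thomassen's theorem meets them with edges between $S_1$ and $S_2$. This proves the claim.

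Let $S$ be as in the claim, and let $G_0$ be obtained from $G[S]$ by deleting all edges of $F$. The function $g(v)=r-d_{G_0}(v)$ has even sum over $S$. So there is $F_1\subseteq E(F[S])$ such that all degrees of $G_0\cup F_1$ are congruent to $r$. We can write $G_0\cup F_1=(G\triangle F')[S]$ with $F'\subseteq F$. Since $H[S]=F[S]$, every $B\subseteq E(H)$ with $B\cap F=F'$ gives the same graph on $S$. No such $B$ belongs to $\mathcal B_H$, and therefore $F$ is not shattered. The right-hand side of \eqref{shatter} is thus $o(1)$, as required.\hfill$\Box$

\end{document}
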